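\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{MainThm}[Thm]{Main Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\tEh}{\widetilde{\mathcal{E}}}
\newcommand{\Bh}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\Gh}{\mathcal{G}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pol}{\mathit{pol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
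\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title{On the existence of the Eisenstein symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the vanishing hypothesis needed to define the Eisenstein symbol
on non-torsion divisors of an elliptic curve $\Eh$ over a regular base. We
construct elliptic Bloch groups which refine those of Wildeshaus and require
no disjointness of sections. The kernel of the $k$-th differential is
isomorphic to motivic cohomology as soon as
\[
H^n_\Mh(\Eh^{(n)},\Q(n+1))^{\sgn}=0\quad\text{for}\quad 1\le n\le k-3 .
\]
Conversely, this condition is necessary for the isomorphisms to hold up to
index $k$ after every base change. We prove a similar criterion for
Wildeshaus's own groups. It sharpens the surjectivity part of his Main Theorem
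and corrects the injectivity part. On a cover of the Bloch groups, which
depends on choices, the isomorphism holds for all $k$ without any vanishing
hypothesis.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

To test Beilinson's conjectures on special values of $L$-functions, one needs
motivic cohomology classes with computable regulators. Let $\pi:\Eh\to B$ be an
elliptic curve over a regular base, $\tEh$ the complement of its zero section,
and $\Eh^{(n)}\subset\Eh^{n+1}$ the subscheme of points with sum zero.
Beilinson's \emph{Eisenstein symbol} \cite{B} turns torsion divisors into
elements of
\[
H^{k-1}_\Mh(\Eh^{(k-2)},\Q(k-1))^{\sgn},\qquad k\ge2,
\]
where $\sgn$ denotes the sign eigenspace of the symmetric group. Their
regulators are Eisenstein--Kronecker series. The weak elliptic Zagier
conjecture \cite{W0} predicts an extension of this construction to certain
non-torsion divisors.

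In \cite{W}, Wildeshaus approached the conjecture through a \emph{formalism of
elliptic Bloch groups}. Given a subspace $V$ of $\Eh(B)_\Q$, such a formalism
consists of
\begin{itemize}
\item[(a)] $\Q$-vector spaces $\Bh_k$;
\item[(b)] \emph{symbols} $\{s\}_k\in\Bh_k$, for $s\in\tEh(B)$ with class in $V$;
\item[(c)] \emph{differentials} $d_k:\Bh_k\to\Bh_{k-1}\otimes V$, with
$d_k\{s\}_k=\{s\}_{k-1}\otimes s$;
\item[(d)] \emph{restrictions}
$\varrho_k:H^{k-1}_\Mh(\Eh^{(k-2)},\Q(k-1))^{\sgn}\to\ker(d_k)$.
\end{itemize}
The Eisenstein symbol is $\varrho_k^{-1}$, if $\varrho_k$ is bijective.
Wildeshaus constructs such data, which we denote by $\Bl_k$, $d^W_k$,
$\varrho^W_k$, when $V$ is spanned by a set $P$ of pairwise disjoint sections.
This is his hypothesis $(DP)$. It excludes, for example, every infinite group
of sections over a ring of $S$-integers. His Main Theorem \cite[2.2.10]{W}
asserts that $\varrho^W_k$ is bijective if
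\[
H^i_\Mh(\Eh^m,\Q(m))_{-,\dots,-}=0\quad\text{for}\quad
2\le m\le k-2,\quad 2m+2-k\le i\le m. \tag{$W_k$}
\]
These are $(k-2)(k-3)/2$ instances of an elliptic Beilinson--Soul\'e
conjecture. Our purpose is to find out which vanishing is really needed. The
answer involves only the groups
\[
N_n(B):=H^n_\Mh(\Eh^{(n)},\Q(n+1))^{\sgn},\qquad
N'_n(B):=H^n_\Mh(\Eh^{(n)},\Q(n))^{\sgn}.
\]
Both $N_{m-2}(B)$ and $N'_m(B)$ are direct summands of
$H^m_\Mh(\Eh^m,\Q(m))_{-,\dots,-}$.

\medskip
Our \emph{first} result is a canonical formalism (a)--(d) for arbitrary $V$,
without $(DP)$. It is compatible with base change and norms, it has the expected
regulators, and it surjects onto Wildeshaus's formalism when the latter is
defined. Main Theorem~\ref{main}~(a) states that
\emph{if $N_1(B),\dots,N_{k-3}(B)$ vanish, then $\varrho_k$ is bijective and
$\varrho_{k+1}$ is surjective}. The groups with $i<m$ in $(W_k)$ play no role.
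Without any hypothesis, $\varrho_3$ is bijective, $\varrho_4$ is surjective,
and all $\varrho_k$ are surjective if $\dim V=1$.

\medskip
The \emph{second} result is the converse (Main Theorem~\ref{main}~(b)). Required
over all bases above $B$, the vanishing of $N_1,\dots,N_{k-3}$ is
\emph{equivalent} to the injectivity of $\varrho_2,\dots,\varrho_k$. It is also
equivalent to the surjectivity of $\varrho_2,\dots,\varrho_{k+1}$. Thus the
hypothesis is optimal for each half of the conclusion.

\medskip
The \emph{third} result concerns Wildeshaus's own groups (Theorem~\ref{wild}).
The map $\varrho^W_k$ is surjective if $N_{m-2}$ and $N'_m$ vanish for
$2\le m\le k-2$, which is a small part of $(W_k)$. It is bijective if they also
vanish for $m=k-1$, and this additional condition is necessary for injectivity
after base change. It is not contained in $(W_k)$. The discrepancy is due to an
error in \cite[Thm.~3.5.2]{W}, on which the proof of injectivity given there
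depends; Remark~\ref{error} contains a counterexample to that auxiliary
theorem. In fact, the Main Theorem of \cite{W} as stated would imply the
classical Beilinson--Soul\'e conjecture for all fields (Corollary~\ref{BS}).

\medskip
Finally, over any base we construct covers $\hB_k\to\Bh_k$ which carry the whole
formalism, and whose restrictions are bijective for all $k$
(Theorem~\ref{cover}). The symbols and the base change maps lift to these covers,
but not canonically. We therefore do not claim the weak Zagier conjecture with
its full functoriality in the base. Nor do we prove that the $N_n$ vanish.

\medskip
Let us place these results among earlier work. The construction of \cite{W}
follows de Jeu's treatment \cite{Jeu} of the classical Zagier conjecture, which
also assumes a range of Beilinson--Soul\'e vanishing. For $k=3$ over a field,
Goncharov and Levin \cite{GL} prove a finer theorem about a Bloch group given by
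generators and relations. In the classical setting, Kupers, Rudenko and Sierra
\cite[Thm.~B]{KRS} identify the first cohomology of the trilogarithmic complex
of a field $F$ with $K_5^{(3)}(F)_\Q$ modulo $K_4^{(2)}(F)_\Q\cdot F^\times$.
They also relate such products to Beilinson--Soul\'e vanishing in weight two.
Our description of $\varrho_4$ has the same shape. Unlike \cite{GL} and
\cite{KRS}, but like \cite{W}, we do not assert that the symbols generate the
Bloch groups.

The elliptic polylogarithm, and its characterization by a residue, are due to
Beilinson and Levin \cite{BL}. We use the motivic logarithm of Huber and Kings
\cite{HK}. Two features distinguish our method from that of \cite{W}. First, we
lift the polylogarithm to the fibre of a multiplication map, where
\cite[1.6.11]{W} places it in the kernel on cohomology. Second, we replace the
residue spectral sequence by the minimal model of a Koszul complex, on which it
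is visible that only one cohomological degree matters. The converse for
surjectivity uses hyperelliptic curves to kill a product of two points, an idea
used by Gazaki and Love \cite{GaL} for zero-cycles.

Section~1 constructs the polylogarithm. Section~2 sets up the formalism and
states the results, and Section~3 proves them. All numbered references to
\cite{W} are to the arXiv version of June 2000.

\section{The motivic polylogarithm}

After collecting the properties of the motive of $\Eh$ in \ref{s11}, we define
in \ref{s12} the motives $\Ph_k$ whose first cohomology will be the Bloch
groups. In \ref{s13}, we construct the polylogarithm with values in $\Ph_k$.

\subsection{The motive of an elliptic curve}\label{s11}

A \emph{base} is a connected, separated, regular, noetherian scheme of finite
dimension. Let $\DM(B)$ be the stable symmetric monoidal $\infty$-category of
motives with rational coefficients over a base $B$. We write $R\Gamma(B,M)$ for
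the complex of morphisms from the unit $\Q$ to $M$, and $H^q(B,M)$ for its
cohomology. Inverse images of motives are omitted from the notation. From
\cite{CD}, we use the six operations, localization, absolute purity,
continuity, traces for finite flat maps of bases, and the comparison with
$K$-theory. In particular, $H^*(B,\Q(j))=0$ for $j<0$, and $H^*(B,\Q)$ is $\Q$
in degree $0$. The cohomology of $\Q(1)$ consists of
$\mathcal O^*(B)_\Q$ in degree $1$ and $\Pic(B)_\Q$ in degree $2$.

Let $\fH[1]$ be the $(-1)$-eigenpart of $[-1]$ on the motive
$M(\Eh)=\pi_*\Q(1)[2]$. We have $\bigwedge^2\fH\cong\Q(1)$ and
$\bigwedge^3\fH=0$, and there is an isomorphism of Hopf objects
$M(\Eh)\cong\bigoplus_i(\bigwedge^i\fH)[i]$, natural in $\Eh$ and $B$
(\cite[Thm.~3.3]{AHP}; see also \cite[\S5]{BL}). Hence for $M\in\DM(B)$,
\begin{equation}\label{dec}
H^q(\Eh,M)=\bigoplus_{i=0}^2
H^{q-i}\bigl(B,{\textstyle\bigwedge^i}\fH^\vee\otimes M\bigr).
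\end{equation}
Here $[-1]^*$ acts on the $i$-th summand by $(-1)^i$, and the cup product is
induced by the exterior product. Taking odd parts of the cohomology of $\Eh$
with coefficients in $\Q$ and $\Q(1)$, we find
\begin{equation}\label{low}
H^*(B,\fH(-1))=0,\qquad R\Gamma(B,\fH)=\Eh(B)_\Q[-1].
\end{equation}
The class of a section $s$ is the composite $\Q\to M(\Eh)\to\fH[1]$. So the
class of the tautological section $\Delta\in\Eh(\Eh)$ corresponds under
\eqref{dec} to the coevaluation in $H^0(B,\fH^\vee\otimes\fH)$.

Put $S^n:=\Sym^n\fH$. By \cite[3.1]{W}, there are isomorphisms
\begin{align*}
H^q(B,\fH^{\otimes m})&\cong H^{q+m}_\Mh(\Eh^m,\Q(m))_{-,\dots,-},\\
H^q(B,S^n(j))&\cong H^{q+n}_\Mh(\Eh^{(n)},\Q(n+j))^{\sgn}.
\end{align*}
In particular, $N_n(B)=H^0(B,S^n(1))$ and $N'_n(B)=H^0(B,S^n)$, and
$N_0=N'_1=0$.

Schur--Weyl duality gives a tensor functor from the semisimple category of
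representations of $\mathrm{GL}_2$ to the homotopy category of $\DM(B)$, which
sends the standard representation to $\fH$.

\begin{Lem}\label{generic}
Let $M$ and $M'$ be the images of irreducible representations, and
$c:\fH\otimes M\to M'$ the image of a non-zero equivariant map. Put
$\Eh^\circ:=\Eh-\Eh[2]$. Then
\[
H^q(B,M)\longrightarrow H^{q+1}(\Eh^\circ,M'),\qquad z\longmapsto c(\Delta\otimes z)
\]
is injective. The same holds with $\Eh$ in place of $\Eh^\circ$.
\end{Lem}

\begin{proof}
Over $\Eh$, the map is induced, via \eqref{dec}, by the adjoint
$M\to\fH^\vee\otimes M'$ of $c$, which is a split monomorphism. Its image
consists of odd classes. The kernel of the restriction to $\tEh$ is the image of
the Gysin map of the zero section, which consists of even classes. So the map is
injective over $\tEh$. The morphism $[2]:\Eh^\circ\to\tEh$ is finite and flat,
so $[2]^*$ is injective. Since $[2]^*\Delta=2\Delta$, the claim follows.
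\end{proof}

\subsection{Koszul complexes}\label{s12}

For any motive $X$, we have the Koszul and de Rham operators
\[
\kappa:{\textstyle\bigwedge^{i+1}}X\otimes\Sym^{j-1}X\;\rightleftarrows\;
{\textstyle\bigwedge^{i}}X\otimes\Sym^{j}X:D ,
\]
with $\kappa D+D\kappa=i+j$ on $\bigwedge^iX\otimes\Sym^jX$. For $i=0$, the map
$\kappa$ is multiplication. Let $\Sh:=\bigoplus_nS^n$, and let
$T=\bigoplus_{k\ge0}T_k$ be the graded $\Sh$-module with
\[
T_k:=\operatorname{fibre}\bigl(\kappa:\fH\otimes S^{k-1}\to S^k\bigr).
\]
We call $k$ the \emph{weight}. We have $T_0=\Q[-1]$ and $T_1=0$. For $k\ge2$,
the map $\kappa$ identifies $\bigwedge^2\fH\otimes S^{k-2}=S^{k-2}(1)$ with
$T_k$, and $\Sh$ acts by multiplication. Thus
\[
H^1(B,T_k)=H^{k-1}_\Mh(\Eh^{(k-2)},\Q(k-1))^{\sgn},\qquad H^0(B,T_k)=N_{k-2}(B)
\]
for $k\ge 2$, and $H^0(B,T_k)=0$ for $k\le2$.

Let $V$ be a $\Q$-vector space with a linear map $\nu:V\to\Eh(B)_\Q$. By
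\eqref{low}, $\nu$ determines a morphism $V[-1]\to\fH$, up to a contractible
space of choices. Its cone is the \emph{Kummer motive} $\Gh=\Gh(V)$, which sits
in an exact triangle $\fH\to\Gh\to V$. Let $\Lambda:=\Sym(V[-1])$ be the exterior
algebra on $V$, with $V$ in degree $1$ and weight $1$. It maps to $\Sh$, so
$\Sh$-modules are $\Lambda$-modules.

Choose a basis $(v_i)$ of $V$, and let $\partial_i$ be the partial derivatives on
$\Sym V$. For a differential graded $\Lambda$-module $(M,d)$ with weights
$\ge0$, consider the usual Koszul complex
\[
C(M)_k:=\bigoplus_{j=0}^kM_{k-j}\otimes\Sym^jV,\qquad
\delta(z\otimes f):=dz\otimes f+\sum_iv_iz\otimes\partial_if .
\]
The $\partial_i$ commute with $\delta$. They define a morphism of complexes
\[
\partial:=\sum_i\partial_i\otimes v_i:\;C(M)_k\longrightarrow C(M)_{k-1}\otimes V,
\]
with kernel $M_k\otimes1$. All this is independent of the basis.

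\begin{Rem}\label{top}
The component of a $\delta$-cocycle of highest polynomial degree $j$ is a
$d$-cocycle. If its class in $H^*(M)\otimes\Sym^jV$ vanishes, we can lower the
polynomial degree by subtracting a $\delta$-coboundary.
\end{Rem}

The complex $C(\Lambda)$ is the symmetric algebra on the cone of the identity of
$V[-1]$. It is a semi-free resolution of the $\Lambda$-module $\Q$, and
$C(M)=C(\Lambda)\otimes_\Lambda M$. This formula defines $C(M)$ and $\partial$
for graded $\Lambda$-modules $M$ in $\DM(B)$ as well. Since $R\Gamma$ commutes
with colimits, $R\Gamma(B,C(M))=C(R\Gamma(B,M))$. Since $\Sym$ takes push-outs
to tensor products, $C(\Sh)=\Sym\Gh$, and $\partial$ is the derivation
induced by $\Gh\to V$.

\begin{Def}
Put $\Ph_k:=C(T)_k$. Equivalently, $\Ph_k$ is the fibre in
\begin{equation}\label{tri}
\Ph_k\longrightarrow\fH\otimes\Sym^{k-1}\Gh\xrightarrow{\ \kappa\ }\Sym^k\Gh .
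\end{equation}
\end{Def}

These motives, with the maps $T_k\to\Ph_k$ and
$\partial:\Ph_k\to\Ph_{k-1}\otimes V$, are functorial in $(V,\nu)$, under base
change, and under isogenies. If $\nu=0$, there is a canonical splitting
\begin{equation}\label{split}
\Ph_k=\bigoplus_{j=0}^kT_j\otimes\Sym^{k-j}V .
\end{equation}

\subsection{Construction of the polylogarithm}\label{s13}

In this subsection we work over the base $\Eh$, with $V=\Q e$ and
$\nu(e)=\Delta$. The $\Ph_k$ form a projective system under $\partial=d/de$.

\begin{Lem}\label{prozero}
The map $\partial^2:H^*(\Eh,\Ph_k)\to H^*(\Eh,\Ph_{k-2})$ is zero.
\end{Lem}

\begin{proof}
By \eqref{tri}, it suffices to show that $\partial$ is zero on the cohomology of
$C(M)$, for $M=R\Gamma(\Eh,X\otimes\Sh)$ and $X\in\{\Q,\fH\}$. Under
\eqref{dec}, multiplication by $e$ on $H^*(M)$ is induced by multiplication by
the coevaluation on $\bigoplus_{i,j}\bigwedge^i\fH^\vee\otimes S^j$. This is the
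Koszul complex of a polynomial ring in two variables. As a complex of
representations, it is split exact apart from the term
$\bigwedge^2\fH^\vee\otimes S^0=\Q(-1)$. That term contributes
$H^*(B,X(-1))=0$. So the kernel and the image of $e$ on $H^*(M)$ coincide.

Now let $\sum_{j\le n}z_j\otimes e^j$ be a cocycle, with $n\ge1$. Then $dz_n=0$,
and $ez_n$ is a coboundary. Hence $z_n=ez'+dz''$ with $dz'=0$. Subtracting
$\delta\bigl(z'\otimes e^{n+1}/(n+1)+z''\otimes e^n\bigr)$ lowers $n$. Thus
every class is represented in $M\otimes1$, where $\partial$ vanishes.
\end{proof}

Let $i$ be the zero section. Since $\Ph_k$ is dualizable, localization and
purity give exact sequences
\[
H^1(\Eh,\Ph_k)\to H^1(\tEh,\Ph_k)\to H^0(B,i^*\Ph_k(-1))\to H^2(\Eh,\Ph_k).
\]
By the lemma, the middle map becomes an isomorphism in the limit. As
$i^*\Delta=0$, the splitting \eqref{split} turns this isomorphism into
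\[
\operatorname{res}:\varprojlim_kH^1(\tEh,\Ph_k)\xrightarrow{\ \sim\ }
\prod_{j\ge0}H^0(B,T_j(-1)).
\]
The factor $j=2$ equals $\Q$. Note also that $H^1(\tEh,\Ph_0)=\Q$.

\begin{Thm}\label{pol}
There is a unique element $\pol=(\pol_k)_k$ of $\varprojlim H^1(\tEh,\Ph_k)$
which satisfies $\pol_0=1$, and whose residue lies in the factor $j=2$. It is
compatible with base change.
\end{Thm}

\begin{proof}
Let $(p_k)$ be the element whose residue is $1$ in the factor $j=2$, and $0$ in
the others. We have to show that $p_0\ne0$. Suppose that $p_0=0$. Since $T_1=0$,
we get $p_1=0$. Hence $p_2$ comes from an element of
$H^1(\tEh,T_2)=\mathcal O^*(\tEh)_\Q$ with non-zero order along $i$. This is
impossible, because principal divisors on the generic fibre have degree zero.
Compatibility with base change follows from uniqueness.
\end{proof}

\section{Elliptic Bloch groups}

We define the formalism in \ref{s21}, and state the main results in \ref{s22}.
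Subsection~\ref{s23} describes the behaviour of the symbols under norms and
regulators.

\subsection{Construction of the formalism}\label{s21}

Fix a subspace $V\subset\Eh(B)_\Q$, and let $\nu$ be the inclusion.

\begin{Def}
The $k$-th \emph{elliptic Bloch group} is $\Bh_k:=H^1(B,\Ph_k)$. The
\emph{differential} $d_k:\Bh_k\to\Bh_{k-1}\otimes V$ is induced by $\partial$.
The \emph{restriction} $\varrho_k:H^1(B,T_k)\to\ker(d_k)$ is induced by
$T_k\to\Ph_k$. For $s\in\tEh(B)$ with class in $V$, the \emph{symbol}
$\{s\}_k\in\Bh_k$ is the image of $s^*\pol_k$ under the map induced by
$\Q e\to V$, $e\mapsto s$.
\end{Def}

By construction, $\Bh_0=\Q$, $\Bh_1=V$, $\{s\}_0=1$, $\{s\}_1=s$, and
\[
d_k\{s\}_k=\{s\}_{k-1}\otimes s .
\]
All the data are compatible with change of $B$ and of $V$. The groups, the
differentials and the restrictions are also covariant under isogenies. The
sections are allowed to meet each other.

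\subsection{The main results}\label{s22}

For a base $B'$ over $B$, we write $N_n(B')$ and $N'_n(B')$ for the groups of the
curve $\Eh\times_BB'$.

\begin{MainThm}\label{main}
Let $\Eh$ be an elliptic curve over a base $B$, and let $k\ge2$.
\begin{enumerate}
\item[(a)] Assume that $N_n(B)=0$ for $1\le n\le k-3$. Then for every
$V\subset\Eh(B)_\Q$, the maps $\varrho_2,\dots,\varrho_k$ are bijective. The map
$\varrho_{k+1}$ is surjective, and its kernel is spanned by the products $vy$,
with $v\in V$ and $y\in N_{k-2}(B)$.
\item[(b)] The following statements are equivalent, when each is required for all
bases $B'$ over $B$ and all subspaces $V\subset\Eh(B')_\Q$:
\begin{enumerate}
\item[(i)] $N_n(B')=0$ for $1\le n\le k-3$;
\item[(ii)] $\varrho_2,\dots,\varrho_k$ are bijective;
\item[(iii)] $\varrho_2,\dots,\varrho_k$ are injective;
\item[(iv)] $\varrho_2,\dots,\varrho_{k+1}$ are surjective.
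\end{enumerate}
\end{enumerate}
\end{MainThm}

For a single pair $(B,V)$, the problem reduces to injectivity, and to one
section at a time.

\begin{Thm}\label{fixed}
Fix $B$, $V$ and $k\ge2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\varrho_2,\dots,\varrho_k$ are bijective;
\item[(ii)] $\varrho_2,\dots,\varrho_k$ are injective;
\item[(iii)] statement (ii) holds with $V$ replaced by each of its lines.
\end{enumerate}
They imply that $\varrho_{k+1}$ is surjective. If $\dim V\le1$, then all
$\varrho_l$ are surjective.
\end{Thm}

The hypothesis of \ref{main}~(a) is empty for $k=3$. Hence:

\begin{Cor}
For all $B$ and $V$, the maps $\varrho_2$ and $\varrho_3$ are bijective, and
there is an exact sequence
\[
V\otimes H^1_\Mh(\Eh,\Q(2))_-\longrightarrow H^3_\Mh(\Eh^{(2)},\Q(3))^{\sgn}
\xrightarrow{\ \varrho_4\ }\ker(d_4)\longrightarrow0 .
\]
\end{Cor}

We turn to the groups $\Bl_k$ of \cite[2.1]{W}. They are attached to a set
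$P=-P$ of pairwise disjoint sections.

\begin{Thm}\label{wild}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] The map $\varrho^W_k$ is surjective if $N_{m-2}(B)=N'_m(B)=0$ for
$2\le m\le k-2$. It is bijective if this holds for $2\le m\le k-1$.
\item[(b)] If $\varrho^W_k$ is injective for the base $\Eh-\Eh[2]$ and
$P=\{0,\pm\Delta\}$, then $N_{k-3}(B)=N'_{k-1}(B)=0$.
\end{enumerate}
Consequently, $\varrho^W_3,\dots,\varrho^W_k$ are bijective for all bases $B'$
over $B$ and all $P$ if and only if $N_{m-2}(B')=N'_m(B')=0$ for all $B'$ and
$2\le m\le k-1$.
\end{Thm}

\begin{Cor}\label{BS}
Suppose that $(W_k)$ always implies the injectivity of $\varrho^W_k$, as asserted
in \cite[2.2.10]{W}. Then $H^q_\Mh(F,\Q(j))=0$ for every field $F$ and all
$q\le0<j$.
\end{Cor}

If one gives up canonicity, no hypothesis is needed.

\begin{Thm}\label{cover}
For all $B$, $\Eh$ and $V$, there are vector spaces $\hB_k$, with maps
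$\hat d_k:\hB_k\to\hB_{k-1}\otimes V$ and surjections $\hB_k\to\Bh_k$ commuting
with the differentials, such that the following hold.
\begin{enumerate}
\item[(a)] For every $k\ge2$, the restriction $\varrho_k$ lifts to an isomorphism
\[
\hat\varrho_k:H^{k-1}_\Mh(\Eh^{(k-2)},\Q(k-1))^{\sgn}\xrightarrow{\ \sim\ }\ker(\hat d_k).
\]
\item[(b)] The symbols $\{s\}_k$ have lifts $\hat s_k\in\hB_k$ satisfying
$\hat d_k\hat s_k=\hat s_{k-1}\otimes s$ for all $k\ge1$.
\item[(c)] The maps on the $\Bh_k$ induced by a change of $B$ or $V$, or by an
isogeny, lift to maps on the $\hB_k$ compatible with all $\hat d_k$ and
$\hat\varrho_k$.
\item[(d)] The maps $\hB_l\to\Bh_l$ are bijective for all $l\le k$ if and only if
the conditions of Theorem~\ref{fixed} hold.
\end{enumerate}
\end{Thm}

The lifts in (b) and (c) are not claimed to be unique, nor are those in (c)
claimed to respect composition.

\subsection{Norms and regulators}\label{s23}

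The next statement extends \cite[Thm.~2.3.3]{W}.

\begin{Prop}
Let $\psi:\Eh\to\Eh'$ be an \'etale isogeny whose kernel consists of sections,
and let $s$ be a section disjoint from $\ker\psi$, with class in $V$. Then
\[
\sum_{t\in\ker\psi}\psi_*\{s+t\}_k=\deg(\psi)\cdot\{\psi(s)\}_k .
\]
\end{Prop}

\begin{proof}
The isogeny induces morphisms $\psi_*:\Ph_k\to\psi^*\Ph'_k$ between the motives
of \ref{s13}. Restrict $\psi_*\pol$ to $\Eh-\ker\psi$, and let $q$ be its trace
to $\tEh'$. Then $q_0=\deg\psi$. The residue of $q$ is the sum of the residues of
$\psi_*\pol$ along the sections in $\ker\psi$. Only the zero section
contributes, and its contribution lies in the factor $j=2$. By
Theorem~\ref{pol}, $q=\deg(\psi)\,\pol'$. Now pull back along $\psi(s)$.
\end{proof}

For $b\in B(\BC)$, let
\[
r_b:H^{k-1}_\Mh(\Eh^{(k-2)},\Q(k-1))^{\sgn}\longrightarrow
\Sym^{k-2}H^1(\Eh_b(\BC),2\pi i\R)
\]
be the regulator to real absolute Hodge cohomology. Write $\Eh_b(\BC)=\BC/L$,
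with Pontryagin pairing $\langle\ ,\ \rangle_L$. The Eisenstein--Kronecker series
of \cite[1.2.8]{W} is
\[
G_{\Eh_b,k}(x)=\frac{\operatorname{covol}(L)}{2\pi}
\sum_{\alpha+\beta=k-2}(dz)^\alpha(d\bar z)^\beta
\sum_{\gamma\in L-\{0\}}\frac{\langle x,\gamma\rangle_L}{\gamma^{\alpha+1}\bar\gamma^{\beta+1}} .
\]

\begin{Prop}\label{reg}
For $k\ge2$ there is a constant $c_k\in\Q^*$, depending only on $k$, with the
following property. If $\varrho_k(x)=\sum_\alpha\lambda_\alpha\{s_\alpha\}_k$,
then
\[
r_b(x)=c_k\sum_\alpha\lambda_\alpha\,G_{\Eh_b,k}(s_\alpha(b))
\qquad\text{for all } b\in B(\BC).
\]
\end{Prop}

In particular, the regulators vanish on $\ker\varrho_k$. So surjectivity of
$\varrho_k$ is enough to produce motivic classes with the predicted regulators.
The formula also applies to
$x=\hat\varrho_k^{-1}(\sum\lambda_\alpha\hat s_{\alpha,k})$, which is defined
whenever $\sum\lambda_\alpha\hat s_{\alpha,k-1}\otimes s_\alpha=0$.

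\section{Proofs}

Subsection~\ref{s31} proves Theorems~\ref{cover} and \ref{fixed}, and Main
Theorem~\ref{main}~(a). The two converse implications of \ref{main}~(b) occupy
\ref{s32} and \ref{s33}. We compare our groups with those of \cite{W} in
\ref{s34}, and compute the regulator in \ref{s35}.

\subsection{The minimal model}\label{s31}

Represent $R\Gamma(B,T)$ by a cofibrant differential graded $\Lambda$-module
$A$. Put $H:=H^*(A)$ and $C:=C(A)$, so that $\Bh_k=H^1(C_k)$. Forgetting the
action of $\Lambda$, choose in each weight a contraction of $A$ onto $H$. It
consists of chain maps $i:H\to A$ and $p:A\to H$ inducing the identity on
cohomology, and a homotopy $h$, such that
\[
1-ip=dh+hd,\qquad h^2=0,\quad hi=0,\quad ph=0 .
\]
Tensor these maps with the identity of $\Sym V$, and write $\delta=d+t$. The
operator $t=\sum v_i\otimes\partial_i$ lowers the polynomial degree, so $ht$ and
$th$ are nilpotent in each weight. Set
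\[
\delta':=pt(1+ht)^{-1}i,\qquad i':=(1+ht)^{-1}i,\qquad p':=p(1+th)^{-1}.
\]
The homological perturbation lemma (see \cite{Cr}) states that
$I:=(H\otimes\Sym V,\delta')$ is a complex, and that $i':I\to C$ and $p':C\to I$
are mutually inverse homotopy equivalences. The formulae show three further
properties.
\begin{enumerate}
\item[(A)] The maps $\delta'$, $i'$, $p'$ preserve weights and commute with
$\partial$.
\item[(B)] In polynomial degree $0$, we have $\delta'=0$, $i'=i$ and $p'=p$.
For $y\in H$ and $v\in V$, we have $\delta'(y\otimes v)=vy\otimes1$.
\item[(C)] For a subspace $V_0\subset V$, the subspace $H\otimes\Sym V_0$ is a
subcomplex of $I$. It is the complex obtained for $V_0$ from the same
contraction.
\end{enumerate}
Define $\hB_k$ as the space of cocycles in $I^1_k$, and let $\hat d_k$ be the
restriction of $\partial$. With $J_k:=\delta'(I^0_k)$, the map $i'$ gives an
exact sequence
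\[
0\longrightarrow J_k\longrightarrow\hB_k\longrightarrow\Bh_k\longrightarrow0 .
\]

\begin{proof}[Proof of Theorem~\ref{cover}~(a)--(c)]
(a) The kernel of $\partial$ on $I^1_k$ is $H^1(B,T_k)\otimes1$. By (B), it
consists of cocycles, and it maps to $\Bh_k$ by $\varrho_k$.

(b) Regard $A$ as a module over the exterior algebra on $\Q e$ through
$e\mapsto s$, and let $C'$ be the associated Koszul complex. The classes
$s^*\pol_k\in H^1(C'_k)$ are compatible under $d/de:C'_k\to C'_{k-1}$, and this
map is surjective on cochains. We construct cocycles $z_k$ representing them,
with $dz_k/de=z_{k-1}$. Given $z_{k-1}$, take any representative $z$ of
$s^*\pol_k$. Write $dz/de-z_{k-1}=\delta(dg/de)$ with $g\in C'_k$, and put
$z_k:=z-\delta g$. Now let $\hat s_k$ be the image of $z_k$ under $C'\to C$,
followed by $p'$. By (A), these are lifts as required.

(c) Each of the operations gives a morphism from $A$ to the corresponding
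module $\tilde A$, in the derived category of $\Lambda$-modules. As $A$ is
cofibrant, it is represented by a homomorphism. This induces a map
$f:C\to\tilde C$ commuting with $\partial$. By (A) and (B), $\tilde p'fi'$ has the
required properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{fixed} and \ref{cover}~(d)]
Consider the condition
\[
J_l=0\quad\text{for all }l\le k. \tag{$*$}
\]
By \ref{cover}~(a), it implies (i), and hence (ii). Conversely, we have
$\partial J_l\subset J_{l-1}\otimes V$, and the kernel of $\partial$ on $J_l$ is
\begin{equation}\label{ker}
J_l\cap\bigl(H^1(B,T_l)\otimes1\bigr)=\ker\varrho_l .
\end{equation}
Since $I^0_l=0$ for $l\le2$, induction on $l$ shows that (ii) implies $(*)$.

The space $\Sym^jV$ is spanned by the powers $v^j$. By (C), $J_l$ is therefore
the sum of the corresponding spaces for the lines in $V$. So $(*)$ holds for $V$
if and only if it holds for each line. This proves the equivalence with (iii).

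Assume $(*)$, and let $x\in\ker(d_{k+1})$. Since $\hB_k=\Bh_k$, any lift of $x$
to $\hB_{k+1}$ lies in $\ker(\hat d_{k+1})$. By \ref{cover}~(a), $x$ is in the
image of $\varrho_{k+1}$. Finally, if $\dim V\le1$, then the sequence of
complexes $0\to A_l\to C_l\to C_{l-1}\otimes V\to0$ is exact, so $\varrho_l$ is
surjective.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}~(a)]
We have
\[
I^0_l=\bigoplus_{j=3}^lN_{j-2}(B)\otimes\Sym^{l-j}V,
\]
and by hypothesis the terms with $j<k$ vanish. For $l\le k$, only polynomial
degree $0$ remains, so $J_l=0$ by (B). Theorem~\ref{fixed} gives the bijectivity
and the surjectivity. Again by (B), $J_{k+1}$ is spanned by the elements
$\delta'(y\otimes v)=vy\otimes1$ with $y\in N_{k-2}(B)$. Now apply \eqref{ker}.
\end{proof}

\subsection{The converse. I}\label{s32}

In \ref{main}~(b), we now know that (i) implies the other statements, and clearly
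(ii) implies (iii).

\begin{proof}[Proof that (iii) implies (i)]
Let $y\in N_n(B')$, with $1\le n\le k-3$. Work over the base
$\Eh^\circ\times_BB'$, with $V=\Q\Delta$. If $z$ is a cocycle representing $y$,
then $\Delta z\otimes1=\delta(z\otimes\Delta)$. Hence $\varrho_{n+3}(\Delta y)=0$,
and $\Delta y=0$ by (iii). Lemma~\ref{generic} gives $y=0$.
\end{proof}

\subsection{The converse. II}\label{s33}

To detect the groups $N_n$ by a failure of surjectivity, we need two
independent sections whose product vanishes. Let $E$ be an elliptic curve over
an algebraically closed field $K$.

\begin{Lem}\label{hyp}
There is a hyperelliptic curve $Z$ over $K$ whose Jacobian surjects onto $E^2$.
\end{Lem}

\begin{proof}
Suppose that $E$ is supersingular, in characteristic $p$. Take $y^2+y=x^5$ if
$p=2$, and $y^2=x^{p^2}+x$ if $p$ is odd. These are quotients of Hermitian
curves, hence supersingular, and they have genus $g\ge2$. Their Jacobians are
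isogenous to $E^g$.

Otherwise we use a classical construction. There is a curve $E'$ isogenous but
not isomorphic to $E$: divide by a subgroup of prime order $\ell$, chosen so
that $E$ has no endomorphism of degree $\ell$. Write the two curves as
$y^2=x(x-1)(x-\lambda)$, or as $y^2+y=x+\lambda/x$ in characteristic $2$, with
parameters $\lambda\ne\lambda'$. The compositum of their function fields is
biquadratic over $K(x)$. Its third quadratic subfield is given by
$y^2=(x-\lambda)(x-\lambda')$, respectively $y^2+y=(\lambda+\lambda')/x$, and is
rational. So the compositum defines a curve of genus $2$, with Jacobian
isogenous to $E\times E'$.
\end{proof}

Let $\iota$ be the hyperelliptic involution of $Z$, and $w$ a fixed point. We
call a class even or odd according to the action of $\iota$. The Abel--Jacobi map
based at $w$ gives finite morphisms $a,b:Z\to E$. They are odd, they vanish at
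$w$, and they are linearly independent over $\End(E)$. We also view them as
classes in $H^1(Z,\fH)$, so that $a=a^*\Delta$ and $b=b^*\Delta$.

The trace $a_*b$ lies in $H^1(E,\fH)=E(K)_\Q\oplus\End(E)_\Q$. It is
anti-invariant under $[-1]^*$, so it is an element $\phi$ of $\End(E)_\Q$.
Replacing $b$ by a suitable multiple of $\deg(a)\,b-\phi\circ a$, we arrange that
\[
a_*b=0 .
\]
Let $X$ be a smooth connected $K$-variety, and put $Y:=Z\times X$. We keep the
notation $a$, $b$, $w$ for the induced morphisms $Y\to E\times X$ and $X\to Y$.

\begin{Lem}\label{ab}
(a) The product $ab\in H^2(Y,S^2)$ is zero.\\
(b) Let $m\ge2$ and $y_1,y_2\in H^0(Y,T_m)$. If $ay_1+by_2=0$, then
$w^*y_1=w^*y_2=0$.
\end{Lem}

\begin{proof}
The even part of the cohomology of $Y$ is the cohomology of $\BP^1\times X$. So
every even class has the form $z+[w]z'$, with $z$ and $z'$ coming from $X$. As
$w^*[w]=0$, its pull-back by $w$ is $z$.

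(a) The class $ab$ is even; write it as $z+[w]z'$. Then $z=w^*(ab)=0$. Hence $z'$
is the direct image of $ab$ on $X$. Factoring $Y\to X$ through $a$, we get
$z'=\pi_*(\Delta\cdot a_*b)=0$.

(b) Odd classes are killed by $w^*$. Taking the odd part of the relation, we may
therefore assume that the $y_j$ are even, say $y_j=z_j+[w]z'_j$. Since $a$ and
$b$ vanish at $w$, we have $a[w]=b[w]=0$. Thus $az_1+bz_2=0$. Applying $a_*$
gives $\deg(a)\,\Delta z_1=0$, so $z_1=0$ by Lemma~\ref{generic}. Applying $b_*$
then gives $z_2=0$ in the same way.
\end{proof}

\begin{proof}[Proof that (iv) implies (i)]
Suppose that (i) fails. Let $m$ be minimal such that $H^0(B',T_m)\ne0$ for some
base $B'$ over $B$. Then $3\le m\le k-1$. We construct a pair for which
$\varrho_{m+2}$ is not surjective.

\emph{Step 1: the base.} By the coniveau spectral sequence of $B'$, there is a
point of some codimension $c$, with residue field $F$, such that
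$H^{-2c}(F,T_m(-c))\ne0$. By traces and continuity, the same holds for an
algebraic closure $K$ of $F$. Put $X:=\BP^c_K$. The projective bundle formula
provides a non-zero class $y\in H^0(X,T_m)$. Form $Y$, $a$ and $b$ as above for
$E=\Eh_K$, and let $V:=\Q a\oplus\Q b\subset\Eh(Y)_\Q$. Let $A$ represent
$R\Gamma(Y,T)$, and put $C:=C(A)$.

\emph{Step 2: for every $\xi\in H^0(Y,\Ph_{m+1})$, the classes
$w^*\partial_a\xi$ and $w^*\partial_b\xi$ vanish in $H^0(X,\Ph_m)$.} By the
minimality of $m$ and Remark~\ref{top}, $\xi$ is represented by a cocycle
$\xi_0\otimes1+y_1\otimes a+y_2\otimes b$. Here $y_1$ and $y_2$ are cocycles in
$A^0_m$, and $ay_1+by_2=-d\xi_0$. The two partial derivatives are $y_1\otimes1$
and $y_2\otimes1$. So the claim follows from Lemma~\ref{ab}~(b).

\emph{Step 3: a class outside the image.} Denote again by $y$ a cocycle in
$A^0_m$ representing the pull-back of $y$. By Lemma~\ref{ab}~(a), $aby=du$ for
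some $u\in A^1_{m+2}$. Then
\[
x:=by\otimes a-u\otimes1\in C^1_{m+2}
\]
is a cocycle. We have $\partial_ax=by\otimes1=\delta(y\otimes b)$ and
$\partial_bx=0$, so its class lies in $\ker(d_{m+2})$.

Suppose that this class is in the image of $\varrho_{m+2}$. Then
$x=x_0\otimes1+\delta g$ for some $x_0\in A^1_{m+2}$ and $g\in C^0_{m+2}$. It
follows that
\[
\xi_1:=\partial_ag-y\otimes b\qquad\text{and}\qquad\xi_2:=\partial_bg
\]
are cocycles in $C^0_{m+1}$. They satisfy
$\partial_a\xi_2-\partial_b\xi_1=y\otimes1$. By Step~2, the image of $y$ in
$H^0(X,\Ph_m)$ is zero. But $w^*a=w^*b=0$, so $T_m\to\Ph_m$ is a split
monomorphism over $X$, by \eqref{split}. Hence $y=0$, a contradiction.
\end{proof}

This completes the proof of Main Theorem~\ref{main}.

\subsection{Comparison with Wildeshaus's groups}\label{s34}

Let $P=-P$ be a set of pairwise disjoint sections, and $V\subset\Eh(B)_\Q$ its
span. For $k\ge2$, let $\theta_k$ be the composite
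\[
\Bh_k\to H^1(B,\fH\otimes\Sym^{k-1}\Gh)\to H^1(B,\Gh\otimes\Sym^{k-1}\Gh)
\xrightarrow{D}H^1(B,{\textstyle\bigwedge^2}\Gh\otimes\Sym^{k-2}\Gh).
\]

\begin{Prop}\label{comp}
The image of $\theta_k$ is identified with $\Bl_k$. Up to an automorphism of its
source, $\varrho^W_k$ is the map on $H^1$ induced by
$\bigwedge^2\fH\otimes S^{k-2}\to\bigwedge^2\Gh\otimes\Sym^{k-2}\Gh$, and so is
$\theta_k\varrho_k$. For $k\ge3$, the maps $d^W_k\theta_k$ and
$(\theta_{k-1}\otimes1)d_k$ agree up to a non-zero scalar.
\end{Prop}

\begin{proof}
We translate the definitions of \cite[2.1]{W}. Let $\pi_U:U\to B$ be the
complement in $\Eh$ of a finite symmetric subset $P_U$ of $P$. By localization,
the odd part of $\pi_{U*}\Q(1)[1]$ is the Kummer motive $\Gh_U$ of the summation
map $\Q[P_U]_-\to\Eh(B)_\Q$. The K\"unneth formula gives
\[
H^{q+m}_\Mh(U^m,\Q(m))_{-,\dots,-}=H^q(B,\Gh_U^{\otimes m}).
\]
Under this identification, the action of the symmetric group is twisted by the
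sign, and the residues are induced by $\Gh_U\to\Q[P_U]_-$.

Let $K_U$ and $V_U$ be the kernel and the image of the summation map. The natural
map $\Gh_U\to\Gh(V_U)$ has a section compatible with the maps from $\fH$. We get
$\Gh_U\cong K_U\oplus\Gh(V_U)$ and $H^1_\Mh(U,\Q(1))_-=K_U$. Dividing by cup
products with this group, as in \cite[2.1.3]{W}, thus replaces $\Gh_U$ by
$\Gh(V_U)$. The limit over $U$ replaces it by $\Gh$.

Definition~2.1.5 of \cite{W} now says that $\Bl_k$ is the image of
\[
\ker\bigl(\kappa:H^1(B,\fH\otimes\Sym^{k-1}\Gh)\to H^1(B,\Sym^k\Gh)\bigr)
\]
under $\fH\to\Gh$, followed by antisymmetrization in the first two factors.
(The section above shows that the kernel for $\Gh_U$ surjects onto the kernel for
$\Gh(V_U)$.) The antisymmetrization is a non-zero multiple of $D$. By
\eqref{tri}, the kernel is the image of $\Bh_k$. This proves the first claim.

The description of $\varrho^W_k$ is \cite[2.1.4~(d)]{W}. That of
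$\theta_k\varrho_k$ follows from $D\kappa=k$ on $\bigwedge^2\fH\otimes S^{k-2}$.
By \cite[2.1.4~(c)]{W}, $d^W_k$ is a non-zero multiple of $\partial$ acting on
the factor $\Sym^{k-2}\Gh$, and this operator commutes with $D$.
\end{proof}

\begin{Lem}\label{theta}
If $k\ge2$ and $N'_m(B)=0$ for $2\le m\le k-1$, then $\theta_k$ is injective.
\end{Lem}

\begin{proof}
We first show that $H^0(B,S^j)\to H^0(B,\Sym^j\Gh)$ is surjective for
$1\le j\le k$. Take a cocycle of degree $0$ in $C(R\Gamma(B,\Sh))_j$. Its
component of polynomial degree $j$ defines an element $f\in\Sym^jV$, with
$\sum v_i\otimes\partial_if=0$ in $H^1(B,\fH)\otimes\Sym^{j-1}V$. Since $V$ injects
into $H^1(B,\fH)$, we get $f=0$. By the hypothesis and Remark~\ref{top}, the
cocycle is then cohomologous to one of polynomial degree $0$.

Now consider the three arrows defining $\theta_k$. The case $j=k$, together with
the fact that $\fH\otimes S^{k-1}\to S^k$ splits, shows that $\kappa$ in
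\eqref{tri} is surjective on $H^0$. So the first arrow is injective. The case
$j=k-1$ gives $H^0(B,\Sym^{k-1}\Gh)=0$. By the triangle $\fH\to\Gh\to V$, the
second arrow is injective. Finally, $D$ is injective on the kernel of $\kappa$,
because $\kappa D+D\kappa=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
(a) Under the first hypothesis, $\theta_{k-1}$ is injective by
Lemma~\ref{theta}. By Proposition~\ref{comp}, $\theta_k$ then maps $\ker(d_k)$
onto $\ker(d^W_k)$. Moreover, $\varrho_k$ is surjective by \ref{main}~(a). Hence
$\varrho^W_k$ is surjective. Under the second hypothesis, $\theta_k$ and
$\varrho_k$ are also injective.

(b) Let $y\in N_{k-3}(B)=H^0(B,\bigwedge^2\fH\otimes S^{k-3})$ and
$z\in N'_{k-1}(B)=H^0(B,S^{k-1})$. Consider the classes $\Delta y$ and
$D(\Delta\otimes z)$ in $H^1(\Eh^\circ,\bigwedge^2\fH\otimes S^{k-2})$. Since
$\Delta$ maps to zero in $H^1(\Eh^\circ,\Gh)$, both map to zero in
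$H^1(\Eh^\circ,\bigwedge^2\Gh\otimes\Sym^{k-2}\Gh)$. By hypothesis, they vanish.
Lemma~\ref{generic} gives $y=0$ and $z=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{BS}]
After a finite extension of $F$, which is injective on cohomology, there is an
elliptic curve $E$ over $F$ such that $\End(E)_\Q$ contains an imaginary quadratic
field $L$. With coefficients extended to $L$, we have $\fH=\chi\oplus\chi'$, where
$\chi$ and $\chi'$ are conjugate. The motive $\bigwedge^2\fH=L(1)$ is
indecomposable, so its conjugate summands $\bigwedge^2\chi$ and
$\bigwedge^2\chi'$ vanish. Hence
$S^m=\bigoplus_{a+b=m}\chi^{\otimes a}\otimes\chi'^{\otimes b}$, and
$\fH^{\otimes m}$ is a sum of copies of the same motives. So for any base $B$
over $F$, the vanishing of $N'_m(B)$ implies that of $H^0(B,\fH^{\otimes m})$.

We prove by induction on $r\ge1$ that $H^q(B,\fH^{\otimes m})=0$ for all bases
$B$ over $F$, whenever $q\le0$, $m\ge1$ and $m-q\le r$. For $r=1$, this is
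\eqref{low}. The statement for $r-1$ contains $(W_{r+1})$ for all $B$. By
assumption, $\varrho^W_{r+1}$ is then always injective. Theorem~\ref{wild}~(b)
gives $N'_r(B)=0$, and hence $H^0(B,\fH^{\otimes r})=0$, for all $B$.

The coevaluation $\Q\to\fH^\vee\otimes\fH$ splits. By \eqref{dec}, tensoring
with $\Delta$ therefore embeds $H^q(B,M)$ into $H^{q+1}(E\times B,\fH\otimes M)$.
For $m-q=r$, iteration embeds $H^q(B,\fH^{\otimes m})$ into
$H^0(E^{-q}\times B,\fH^{\otimes r})=0$. This completes the induction. Since
$\Q(j)$ is a direct summand of $\fH^{\otimes2j}$, the corollary follows.
\end{proof}

\begin{Rem}\label{error}
The injectivity in \cite[2.2.10]{W} is deduced, through \cite[Thm.~3.5.1]{W},
from \cite[Thm.~3.5.2]{W}. The latter asserts that translations by sections act
trivially on $H^*_\Mh(\Eh,\Q(*))_-$. An odd class $x$ vanishes along the zero
section, so this would give $s^*x=0$ for every section $s$.

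Let $E$ be an elliptic curve over a field, with a rational point $t$ of infinite
order. Take $B=E-E[2]$, $\Eh=E\times B$ and $s=\Delta$, and let $x$ be the
pull-back of the divisor class $[t]-[0]$ from the factor $E$. Then $s^*x$ is the
restriction of $[t]-[0]$ to $B$, which is non-zero in $\Pic(B)_\Q$. The proof in
\cite{W} lets $[2]_*$ act on the image of $\pi^*$ by $1$, whereas it acts by $4$.
None of the results that we quote from \cite{W} depends on these two theorems.
\end{Rem}

\subsection{The Hodge realization}\label{s35}

\begin{proof}[Proof of Proposition~\ref{reg}]
By base change, we may assume that $B=\Spec\BC$. Since the Bloch groups commute
with filtered unions of subspaces $V$, we may assume that $\dim V<\infty$. We use
the realization of motives in mixed Hodge modules, which commutes with the six
operations \cite{T}.

The realization of the Kummer motive of $\Delta$ is the extension of $\Q(0)$ by
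$\fH$ given by the Abel--Jacobi class of the diagonal. Hence the system
$(\Sym^n\Gh)_n$ of \ref{s13} realizes to the logarithmic sheaf
$\mathcal L og$ (\cite[1.5]{W}, \cite{HK}). The identifications of its $n$-th
graded piece with $S^n$ used here and in \cite{W} differ by a non-zero rational
factor depending only on $n$.

Using $\fH\cong\fH^\vee(1)$, the image of $\pol$ under \eqref{tri} realizes to an
extension of $\fH$ by $\mathcal L og(1)$ on $\tEh$. Its residue is a non-zero
rational multiple of $\kappa:\bigwedge^2\fH\to\fH\otimes S^1$, that is, of the
inclusion $\fH\to\prod_nS^n$. The Hodge theoretic polylogarithm is the unique
extension with this inclusion as residue (\cite[1.2.7]{W} and the definition
following it). So our extension is a non-zero rational multiple of it. The
multiple is stable under base change. As every complex elliptic curve occurs in
the Legendre family, it is independent of the curve.

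Now return to $\Gh=\Gh(V)$ over $\Spec\BC$. In real mixed Hodge structures, there
are no morphisms and no non-trivial extensions between $\R(0)$ and $\fH_\R$. So
$\fH_\R\to\Gh_\R$ has a unique retraction, which is natural in $V$. Define $R$ as
the composite of $\Bh_k\to H^1(B,\fH\otimes\Sym^{k-1}\Gh)$, the realization, the
map induced by this retraction, and $D/k$. It takes values in
\[
\Ext^1(\R(0),S^{k-2}_\R(1))=\Sym^{k-2}H^1(\Eh(\BC),2\pi i\R).
\]
Since $D\kappa=k$ on $\bigwedge^2\fH\otimes S^{k-2}$, the composite $R\varrho_k$ is
the regulator.

By Schur's lemma, $D$ is a non-zero rational multiple of the contraction
$\fH^\vee(1)\otimes S^{k-1}\to S^{k-2}(1)$. So up to a universal factor,
$R\{s\}_k$ is obtained from the fibre of the Hodge theoretic polylogarithm at $s$
by splitting $s^*\mathcal L og$ over $\R$, projecting to $S^{k-1}$, and
contracting. By the theorem of Beilinson and Levin (\cite[3.3--3.6]{BL}, in the
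form \cite[Thm.~1.2.9]{W}), the result of this procedure is $G_{\Eh,k}(s)$, up to
a universal non-zero rational factor. Hence $R\{s\}_k=c_k\,G_{\Eh,k}(s)$. It
remains to apply $R$ to the equation
$\varrho_k(x)=\sum\lambda_\alpha\{s_\alpha\}_k$.
\end{proof}

\end{document}
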